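\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eng}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\osc}{osc}

\title[Weyl asymptotics on Hanoi-type quantum graphs]{Weyl asymptotics and spectral oscillations on Hanoi-type fractal quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

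\begin{document}

\begin{abstract}
Alonso-Ruiz, Kelleher and Teplyaev found the order of growth of the eigenvalue counting function on Hanoi attractors with $q\geq3$ cells. We show that, for all values of their parameters, this function differs by at most $q$ from the sum of an explicit Weyl term and a log-periodic fractal term. The remainder has no limit, and the periodic coefficient jumps on a dense set. We then allow every cell and every edge its own resistance and mass, so that no symmetry is left. When the fractal term is the leading one, we prove that it oscillates if and only if the scaling factors are of lattice type. The same holds when it is the second term, apart from one family of weights which remains open. The method also settles this question on the Sierpi\'nski gasket with its standard energy and any self-similar measure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
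\tableofcontents

\section{Introduction}

Fractal quantum graphs are compact spaces made of countably many intervals and a totally disconnected set of junction points. They were introduced by Alonso-Ruiz, Kelleher and Teplyaev \cite{AKT}, whose main examples are the Hanoi attractor, also called the stretched Sierpi\'nski gasket, and its higher dimensional versions. For these spaces they proved two-sided bounds on the eigenvalue counting function. There are three regimes, according to whether the intervals or the fractal structure produce most of the spectrum. In this paper we replace the bounds by an asymptotic formula with bounded remainder, and we study when its fractal term oscillates.

The model for such formulas is the theorem of Kigami and Lapidus \cite{KL} on post-critically finite self-similar sets. There the counting function is asymptotic to a power times a coefficient, which is constant in the non-lattice case and log-periodic in the lattice case. Kigami \cite{Kig98} showed that the remainder is bounded when all scaling factors are equal. Hambly and Nyberg \cite{HN} treated graph-directed fractals, and their work gives the leading term on the Hanoi attractor, as noted in \cite{AKT}. Other energies and measures on the Hanoi attractor and on related spaces are studied in \cite{ARF,AFK,Hau17,Hau18b}.

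These results rest on bracketing and renewal theory, which do not tell whether the periodic coefficient is actually non-constant. On fractals with loops, the proofs of non-constancy that we know of use spectral decimation \cite{FS} or localized eigenfunctions \cite{BK}, and both depend on symmetry. The work closest to ours is of this kind. Hauser \cite{Hau18a} constructed localized eigenfunctions on the Hanoi attractor with three cells and a completely symmetric energy. He deduced that the leading term oscillates in the regime where the fractal structure dominates, and obtained periodicity in special cases. Without symmetry, non-constancy is known for strings with Cantor-type weights, by work of Vladimirov and Sheipak \cite{VS} and Rastegaev \cite{Ras} based on Sturm oscillation theory.

We begin with the symmetric spaces of \cite{AKT}. After subtracting the contribution of the intervals, we adapt the arguments of \cite{Kig98,BK} to obtain a bounded remainder and oscillations in all three regimes. Our main new argument concerns arbitrary weights, where there is no symmetry to produce localized eigenfunctions. It starts from the observation that an interval and the corner of a cell usually respond to high frequencies with different powers of the frequency. Cutting the space at such a junction therefore changes the counting function very little in $L^1$. By cutting out many identical pieces we find arbitrarily large clusters of eigenvalues, and in the lattice case these are incompatible with a constant coefficient.

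\section{Main Results}

Let $X$ be the Hanoi attractor with $q\geq3$ cells ($q=N_0$ in \cite{AKT}). It consists of copies $F_1(X),\dots,F_q(X)$ of itself, joined pairwise by a set $E$ of $m:=\binom q2$ edges. An edge $e\in E$ has resistance $\rho_e>0$ and mass $\beta_e>0$. In the copy $F_i(X)$, resistances are scaled by $r_i\in(0,1)$ and masses by $s_i\in(0,1)$, where $\sum_is_i+\sum_e\beta_e=1$. Section~\ref{sec-def} defines the corresponding measure $\mu$ and the \emph{admissible} energies $\eng$, which exist for instance whenever $r_i+r_j<1$ for all $i\neq j$.

We write $N_D(x)$ and $N_N(x)$ for the number of Dirichlet and Neumann eigenvalues not exceeding $x$, and we put $\Nn_*(k):=N_*(k^2)$ for $*\in\{D,N\}$. Define $\theta_i$, $L$ and $d>0$ by
\[
\theta_i:=\sqrt{r_is_i},\qquad L:=\sum_{e\in E}\sqrt{\rho_e\beta_e},\qquad \sum_{i=1}^q\theta_i^{\,d}=1 .
\]
The \emph{Weyl term} is
\begin{equation}\label{e-W}
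W(k):=\frac{L\,k}{\pi\,(1-\sum_i\theta_i)}\quad\text{if }d\neq1,\qquad
W(k):=\frac{L\,k\log k}{\pi\sum_i\theta_i\log(1/\theta_i)}\quad\text{if }d=1 .
\end{equation}

The setting of \cite{AKT} is the symmetric one: for $\alpha\in(0,1)$ and $\beta\in(0,1/m)$,
\begin{equation}\label{e-sym}
\rho_e=\alpha,\qquad\beta_e=\beta,\qquad r_i=r:=\frac{1-\alpha}2,\qquad s_i=s:=\frac{1-m\beta}q .
\end{equation}
Its three regimes $rs<q^{-2}$, $rs=q^{-2}$ and $rs>q^{-2}$ correspond to $d<1$, $d=1$ and $d>1$. The next theorem is proved in Sections~\ref{sec-asymp} and~\ref{sec-loc}.

\begin{theorem}\label{thm-sym}
Assume \eqref{e-sym} and let $T:=-\frac12\log(rs)$, so that $d=(\log q)/T$. There is a bounded, right-continuous, $T$-periodic function $G$ such that
\begin{equation}\label{e-main}
\big|N_*(k^2)-W(k)-k^dG(\log k)\big|\leq q\qquad\text{for all }k>0\text{ and }*\in\{D,N\}.
\end{equation}
Moreover:
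\begin{enumerate}[\rm(i)]
\item The remainder $N_*(k^2)-W(k)-k^dG(\log k)$ has no limit as $k\to\infty$.
\item $G$ has jump discontinuities on a dense subset of $\R$.
\item If $d>1$, then $k^dG(\log k)$ is a pure jump function, and
\[
G(t)=\frac q{q-1}\sum_{l\geq1}\lambda_l^{-d/2}\,q^{-\{(t-\frac12\log\lambda_l)/T\}} .
\]
Here $\{\cdot\}$ is the fractional part and $\lambda_l$ are the primitive localized eigenvalues, defined in Section~\ref{sec-loc}.
\end{enumerate}
\end{theorem}

For $d\leq1$ the term $k^dG(\log k)$ is the second term of the asymptotics, and by (ii) it is always present. For example, let $q=3$, $\alpha>1/3$, and let $\mu$ be normalized length. Then $s=r$, and $d<1$ is the Hausdorff dimension of the Cantor set of junction points.

We now turn to arbitrary weights. They are of \emph{lattice type} if $\log\theta_1,\dots,\log\theta_q$ generate a discrete subgroup $T\Z$ of $\R$, $T>0$. The following result is proved in Section~\ref{sec-clusters}.

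\begin{theorem}\label{thm-gen}
For any weights and any admissible energy, there is a bounded function $G$ such that
\begin{equation}\label{e-gen}
N_*(k^2)=W(k)+k^d\big(G(\log k)+o(1)\big),\qquad k\to\infty,\quad *\in\{D,N\}.
\end{equation}
In the non-lattice case $G$ is constant. In the lattice case $G$ is $T$-periodic, and it is not Lipschitz continuous, hence not constant, provided that
\begin{enumerate}[\rm(a)]
\item $r_j\neq s_j$ for at least one $j$, or
\item $\eng$ and $\mu$ are invariant under all permutations of some three corners of $X$.
\end{enumerate}
Condition {\rm(a)} holds automatically if $d\geq1$. In particular, when $d>1$,
\[
\lim_{x\to\infty}N_*(x)\,x^{-d/2}\ \text{ exists if and only if the weights are not of lattice type.}
\]
\end{theorem}

Formula \eqref{e-gen} is a standard application of renewal theory; the point of the theorem is the non-constancy of $G$. The behavior of the leading term is thereby decided for all weights. For the second term one case remains open, namely lattice weights with $r_i=s_i$ for every $i$ for which (b) fails; see Remark~\ref{rem-open}.

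The last section treats the limiting case in which the edges disappear.

\begin{theorem}\label{thm-SG}
Equip the Sierpi\'nski gasket with its standard energy and the self-similar measure with weights $s_1,s_2,s_3>0$. Let $\theta_i=\sqrt{3s_i/5}$ and $\sum_i\theta_i^d=1$. Then $N_*(x)\,x^{-d/2}$ converges as $x\to\infty$ if and only if the weights are not of lattice type.
\end{theorem}

Convergence in the non-lattice case is due to \cite{KL}, and divergence for $s_1=s_2=s_3$ to \cite{FS}. We have not found the other lattice cases in the literature.

\section{Definitions of weighted Hanoi attractors}\label{sec-def}

Let $V_0=\{p_1,\dots,p_q\}$ be the vertex set of a regular simplex of side $1$, let $\alpha\in(0,1)$, and put $F_i(x):=p_i+\frac{1-\alpha}2(x-p_i)$ for $i\in\A:=\{1,\dots,q\}$. The set $E$ consists of the segments $e_{ij}=e_{ji}=[F_i(p_j),F_j(p_i)]$, $i\neq j$, with affine parametrizations $\Phi_e\colon[0,1]\to e$. The Hanoi attractor is the nonempty compact set
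\[
X=\bigcup_{i\in\A}F_i(X)\cup\bigcup_{e\in E}e .
\]
For a finite word $w=w_1\cdots w_n$ we write $F_w=F_{w_1}\circ\dots\circ F_{w_n}$, $X_w=F_w(X)$ and $r_w=r_{w_1}\cdots r_{w_n}$, and we define $s_w$ and $\theta_w$ likewise. We call $X_w$ a \emph{cell}, $F_w(p_j)$ its \emph{corner of type $j$}, and $F_w(e)$ an \emph{edge}. Cells given by distinct words of the same length are disjoint. The set $V_1:=\bigcup_iF_i(V_0)$ consists of $V_0$ and the $2m$ endpoints of the edges in $E$. A permutation $\sigma$ of $\A$ acts on $X$ as an isometry, and $\sigma\circ F_i=F_{\sigma(i)}\circ\sigma$.

The measure $\mu$ spreads the mass $s_w\beta_e$ uniformly on each edge $F_w(e)$ and gives no mass to the rest of $X$. It is a probability measure of full support, and $\mu(F_w(A))=s_w\mu(A)$ for Borel sets $A\subset X$. We write $\eng(u)$ for $\eng(u,u)$.

\begin{definition}\label{def-adm}
Let $\F\subset C(X)$ be a linear space containing the constants. A non-negative symmetric bilinear form $\eng$ on $\F$ with $\eng(1)=0$ is \emph{admissible} if:
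\begin{enumerate}[(E1)]
\item $(\F/\R,\eng)$ is a Hilbert space, and $(\osc_Xu)^2\leq C_0\,\eng(u)$ for some constant $C_0$.
\item A function $u\in C(X)$ lies in $\F$ if and only if $u\circ F_i\in\F$ for all $i$ and $u\circ\Phi_e\in H^1(0,1)$ for all $e\in E$. In that case
\[
\eng(u)=\sum_{i\in\A}\frac1{r_i}\,\eng(u\circ F_i)+\sum_{e\in E}\frac1{\rho_e}\int_0^1|(u\circ\Phi_e)'|^2\,dt .
\]
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop-exist}
If $r_i+r_j<1$ for all $i\neq j$, there is an admissible form which is invariant under every permutation preserving the weights. For the weights \eqref{e-sym} it is the energy of \cite{AKT}.
\end{proposition}

\begin{proof}
The side $[p_i,p_j]$ is the closure of the union of the edges $F_v(e_{ij})$, where $v$ runs over the words in the letters $i,j$. Their resistances $r_v\rho_{e_{ij}}$ add up to $\Lambda_{ij}:=\rho_{e_{ij}}/(1-r_i-r_j)$. Hence there is a homeomorphism $\gamma_{ij}\colon[0,\Lambda_{ij}]\to[p_i,p_j]$ which parametrizes each of these edges affinely by an interval whose length is its resistance. These intervals have full measure in $[0,\Lambda_{ij}]$. Let $\F$ be the space of $u\in C(X)$ such that $u\circ F_w\circ\gamma_{ij}\in H^1(0,\Lambda_{ij})$ for all $w,i,j$, and
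\[
\eng(u):=\sum_w\sum_{e\in E}\frac1{r_w\rho_e}\int_0^1|(u\circ F_w\circ\Phi_e)'|^2\,dt<\infty .
\]
Property (E2) holds because $[p_i,p_j]=F_i([p_i,p_j])\cup e_{ij}\cup F_j([p_i,p_j])$.

By the Cauchy--Schwarz inequality, the oscillation of $u$ on a side of $X_w$ is at most $(r_w\Lambda\,\eng(u))^{1/2}$, where $\Lambda=\max\Lambda_{ij}$. A point of $F_w(e)$ lies on a side of $X_w$, and each corner of a cell lies on a side of its parent cell. So the point is joined to $V_0$ by a path that uses at most one side of each level. Summing a geometric series and using the density of the edges gives the bound in (E1). An $\eng$-Cauchy sequence vanishing at $p_1$ thus converges uniformly, and in $H^1$ on every side of every cell. Completeness follows from Fatou's lemma.

Under \eqref{e-sym}, $\gamma_{ij}$ is the parametrization by arc length. Every segment contained in $X$ lies on a side of a cell, so $\F$ is the space $H^1(X)$ of \cite{AKT}.
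\end{proof}

From now on $(\eng,\F)$ is an admissible form, and under \eqref{e-sym} it is the one just constructed. By (E1) and (E2) we have $(\osc_{X_w}u)^2\leq C_0r_w\eng(u)$. Hence $\eng$ is closed in $L^2(X,\mu)$ and its domain is compactly embedded. The Neumann eigenvalues are those of $\eng$ on $\F$. The Dirichlet eigenvalues are those of $\eng$ on $\F_0:=\{u\in\F:u|_{V_0}=0\}$, and they are positive by (E1).

\section{Spectral asymptotics}\label{sec-asymp}

For a form domain $\V$, let $\Nn(k;\V)$ be the number of eigenvalues not exceeding $k^2$. If $\V'\subset\V$ is a closed subspace of codimension at most $c$, the minimax principle gives
\begin{equation}\label{e-minimax}
\Nn(k;\V')\leq\Nn(k;\V)\leq\Nn(k;\V')+c .
\end{equation}
In particular, $0\leq\Nn_N-\Nn_D\leq q$. The Weyl term \eqref{e-W} was chosen so that
\begin{equation}\label{e-Weq}
W(k)-\sum_iW(\theta_ik)=Lk/\pi .
\end{equation}

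\begin{lemma}\label{lem-bracket}
Let $\xi_*(k):=\Nn_*(k)-\sum_i\Nn_*(\theta_ik)-Lk/\pi$. For all $k>0$,
\[
-m\leq\xi_D(k)\leq2m,\qquad-2m\leq\xi_N(k)\leq m,\qquad \Nn_D(k)\geq\sum_i\Nn_D(\theta_ik).
\]
\end{lemma}

\begin{proof}
Put $\ell_e:=\sqrt{\rho_e\beta_e}$. The Dirichlet eigenvalues of the edge $e$ are $(\pi l/\ell_e)^2$, $l\geq1$, and the Neumann problem has the additional eigenvalue $0$. The eigenvalues of the cell $X_i$ are those of $X$ multiplied by $\theta_i^{-2}$.

The space $\F_1:=\{u\in\F:u|_{V_1}=0\}$ has codimension at most $2m$ in $\F_0$, and by (E2)
\[
\Nn(k;\F_1)=\sum_i\Nn_D(\theta_ik)+\sum_e\lfloor\ell_ek/\pi\rfloor .
\]
If instead we drop the $2m$ continuity conditions at $V_1\setminus V_0$, then $\F$ becomes a subspace of codimension at most $2m$ in a space with counting function $\sum_i\Nn_N(\theta_ik)+\sum_e(\lfloor\ell_ek/\pi\rfloor+1)$. All claims now follow from \eqref{e-minimax}.
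\end{proof}

\subsection*{Equal scaling factors}

\begin{lemma}\label{lem-equal}
Suppose that $\theta_1=\dots=\theta_q=\theta$, and let $T=\log(1/\theta)$. The limit
\begin{equation}\label{e-P}
P(k):=\lim_{n\to\infty}q^{-n}\,(\Nn_*-W)(\theta^{-n}k)
\end{equation}
exists uniformly in $k>0$ and does not depend on $*$. We have $P(k)=k^dG(\log k)$, where $G$ is bounded, $T$-periodic and right-continuous with left limits. Moreover, \eqref{e-main} and assertion {\rm(i)} of Theorem~\ref{thm-sym} hold.
\end{lemma}

\begin{proof}
Let $Q_*:=\Nn_*-W$. By \eqref{e-Weq}, $Q_*(k)=qQ_*(\theta k)+\xi_*(k)$, and so
\[
q^{-n}Q_*(\theta^{-n}k)=Q_*(k)+\sum_{l=1}^nq^{-l}\xi_*(\theta^{-l}k).
\]
The series converges uniformly by Lemma~\ref{lem-bracket}. The limit does not depend on $*$ because $\Nn_N-\Nn_D$ is bounded. It is locally bounded and right-continuous with left limits, and it satisfies $P(k/\theta)=qP(k)=\theta^{-d}P(k)$. This gives the properties of $G$. The remainder $R_*:=Q_*-P$ satisfies
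\[
|R_*(k)|\leq2m\sum_{l\geq1}q^{-l}=\frac{2m}{q-1}=q .
\]
Finally, $R_*(k)-qR_*(\theta k)=\xi_*(k)$ is congruent to $-Lk/\pi$ modulo $1$. It therefore has no limit as $k\to\infty$, and neither has $R_*$.
\end{proof}

\subsection*{General scaling factors}

We use the renewal theorem in the following form; see \cite{LV} and \cite[Appendix B.4]{Kig01}. Let $\pi_i,t_i>0$ with $\sum_i\pi_i=1$. Let $z$ and $f$ be locally bounded functions vanishing on $(-\infty,0)$ such that
\[
z(t)=\sum_i\pi_iz(t-t_i)+f(t),
\]
where $f$ is piecewise continuous and decays exponentially. If the $t_i$ generate a dense subgroup of $\R$, then $z(t)$ converges as $t\to\infty$. If they generate $T\Z$, then $z(t)-G(t)\to0$ for a bounded $T$-periodic function $G$.

For large $k$, define the mean density
\[
\omega(k):=1\ \text{ if }d<1,\qquad\omega(k):=\log k\ \text{ if }d=1,\qquad\omega(k):=k^{d-1}\ \text{ if }d>1 .
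\]

\begin{lemma}\label{lem-renewal}
Formula \eqref{e-gen} holds with a bounded function $G$, which is constant in the non-lattice case and $T$-periodic in the lattice case. Moreover, $\Nn_D(k)\asymp k\,\omega(k)$ for large $k$.
\end{lemma}

\begin{proof}
Take $\pi_i=\theta_i^d$ and $t_i=\log(1/\theta_i)$. Let $z(t)=e^{-dt}(\Nn_D-W)(e^t)$ for $t\geq0$, and $z(t)=0$ for $t<0$. By \eqref{e-Weq}, the corresponding function $f$ equals $e^{-dt}\xi_D(e^t)$ for $t\geq\max t_i$. The renewal theorem gives \eqref{e-gen} for $\Nn_D$, and hence for $\Nn_N$.

This proves the last claim, except for the lower bound when $d>1$. By Lemma~\ref{lem-bracket},
\[
k^{-d}\Nn_D(k)\geq\min_i\,(\theta_ik)^{-d}\Nn_D(\theta_ik).
\]
If $\Nn_D(k_0)\geq1$, the positive lower bound of $k^{-d}\Nn_D(k)$ on $[k_0,k_0/\min\theta_i]$ thus extends by induction to all $k\geq k_0$.
\end{proof}

\section{Localized eigenfunctions}\label{sec-loc}

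A nonzero $u\in\F_0$ is a \emph{localized eigenfunction} with eigenvalue $\lambda$ if $\eng(u,v)=\lambda\int uv\,d\mu$ for all $v\in\F$. Let $u_w$ be $u\circ F_w^{-1}$ on $X_w$ and zero elsewhere. By (E2), $u_w$ is again a localized eigenfunction, with eigenvalue $\lambda/\theta_w^2$. The first lemma uses the antisymmetrization of Barlow and Kigami \cite{BK}; see also \cite{Hau18a}.

\begin{lemma}\label{lem-loc}
Under condition {\rm(b)} there is $H>0$ such that every interval of length $H$ in $(0,\infty)$ contains the square root of a localized eigenvalue.
\end{lemma}

\begin{proof}
Say the three corners are $p_1,p_2,p_3$. Let $\F_-$ consist of the $u\in\F$ with $u\circ\sigma=\operatorname{sgn}(\sigma)u$ for all $\sigma\in S_3$. Every point of $V_0$ is fixed by a transposition in $S_3$, so $\F_-\subset\F_0$. By invariance, the eigenfunctions of $\eng$ on $\F_-$ are Neumann eigenfunctions. Hence they are localized.

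Antisymmetrizing the function $\sin(2\pi lt)$ on $e_{12}$ shows that the spectrum on $\F_-\cap\F_1$ contains $(2\pi l/\ell_{e_{12}})^2$ for all $l\geq1$. Since $\F_-\cap\F_1$ has codimension at most $2m$ in $\F_-$, \eqref{e-minimax} shows that $H=2\pi(2m+2)/\ell_{e_{12}}$ works.
\end{proof}

For the rest of this section we assume \eqref{e-sym} and write $\theta=\sqrt{rs}$. Let $\Loc\subset L^2(X,\mu)$ be the closed span of the localized eigenfunctions. Let $\Loc'\subset\Loc$ be the closed span of their copies $u_i$, $i\in\A$. The \emph{primitive localized eigenvalues} $\lambda_1\leq\lambda_2\leq\cdots$ are the Dirichlet eigenvalues in $\Loc\ominus\Loc'$, counted with multiplicity. Let $\K(k)$ be the span of the Dirichlet eigenfunctions in $\Loc^\perp$ with eigenvalue at most $k^2$.

The next lemma says that $\K(k)$ is small. Results of this type for nested fractals are due to Kigami \cite{Kig98} and Sabot \cite{Sab}, and the recursion below is an analogue of Sabot's degree count.

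\begin{lemma}\label{lem-golden}
Let $\varphi=(1+\sqrt5)/2$ and $d':=(2\log\varphi)/T$. Then $d'<d$, and
\[
\dim\K(k)=O\big((k+k^{d'})\log k\big).
\]
\end{lemma}

\begin{proof}
Write $\R^{\A}=\mathbf 1\oplus U$, where $\mathbf 1$ and $U$ are the trivial and the standard representation of $S_q$. If $u$ is a Dirichlet eigenfunction with eigenvalue $\lambda$, the functional $v\mapsto\eng(u,v)-\lambda\int uv\,d\mu$ depends only on $v|_{V_0}$. This defines an equivariant map from the eigenspace to $\R^\A$, whose kernel consists of the localized eigenfunctions. Hence $\K(k)$ is a direct sum of $a(k)$ copies of $\mathbf 1$ and $b(k)$ copies of $U$, for some integers $a(k)$ and $b(k)$.

The space $\Loc'$ is $S_q$-invariant and is spanned by common eigenfunctions of the problems on $\F_0$ and on $\F_1$. So both problems restrict to each isotypic component of $(\Loc')^\perp$. There, by \eqref{e-minimax}, their counting functions differ by at most $2m$.

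For the problem on $\F_1$, the spectral subspace of $(\Loc')^\perp$ up to $k^2$ has two parts. The edges in $E$ give a space of dimension at most $Lk/\pi$. The cells give $q$ copies of $\K(\theta k)$, which form the representation $(\mathbf 1\oplus U)\otimes\K(\theta k)$. Now $U\otimes U$ contains $\mathbf 1$ and $U$ exactly once each, and $\Loc^\perp\subset(\Loc')^\perp$. Therefore
\begin{align*}
a(k)&\leq a(\theta k)+b(\theta k)+Lk/\pi+2m,\\
b(k)&\leq a(\theta k)+2b(\theta k)+Lk/\pi+2m .
\end{align*}
Since $1+\varphi=\varphi^2$ and $1+2\varphi=\varphi^3$, the function $g:=a+\varphi b$ satisfies $g(k)\leq\varphi^2g(\theta k)+C(k+1)$. It vanishes for small $k$, so iteration gives the stated bound. Finally, $d'<d$ because $\varphi^2<3\leq q$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-sym}}]
Lemma~\ref{lem-equal} gives \eqref{e-main} and (i).

If $k^2$ is a localized eigenvalue, then $(\theta^{-n}k)^2$ has multiplicity at least $q^n$. Since the limit \eqref{e-P} is uniform, $P(k)-P(k-)\geq1$. By Lemma~\ref{lem-loc}, the numbers $\log k$ obtained in this way are unbounded and their gaps tend to zero. They are therefore dense modulo $T$, which proves (ii).

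Let $\nu(k):=\#\{l:\lambda_l\leq k^2\}$, and let $\Nn_{\rm loc}$ be the counting function on $\Loc$. Then $\Nn_{\rm loc}(k)=q\Nn_{\rm loc}(\theta k)+\nu(k)$, so $\Nn_{\rm loc}(k)=\sum_{n\geq0}q^n\nu(\theta^nk)$. If $d>1$, then $W(k)$ and $\dim\K(k)$ are $o(k^d)$ by Lemma~\ref{lem-golden}. Hence \eqref{e-P} becomes
\[
P(k)=\lim_{n\to\infty}q^{-n}\Nn_{\rm loc}(\theta^{-n}k)=\sum_{n\in\Z}q^n\nu(\theta^nk)=\frac q{q-1}\sum_{l\geq1}q^{\lfloor(\log k-\frac12\log\lambda_l)/T\rfloor}.
\]
Since $q=e^{dT}$, this is (iii).
\end{proof}

\section{Eigenvalue clusters}\label{sec-clusters}

We return to arbitrary weights. Near the frequency $\kappa$, the mean spacing of the square roots of the eigenvalues is of order $1/\omega(\kappa)$.

\begin{definition}
The spectrum has \emph{bounded clusters} if there is an integer $M$ such that, for all large $\kappa$,
\begin{equation}\label{e-BC}
\Nn_D\big(k+1/\omega(\kappa)\big)-\Nn_D(k)\leq M-1\qquad\text{for all }k\in[\kappa/2,2\kappa].
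\end{equation}
\end{definition}

\subsection*{Upper bound}

The remainder in \eqref{e-gen} is too large to control clusters directly. However, a suitable positive combination of rescaled counting functions has a bounded remainder.

\begin{lemma}\label{lem-BC}
If the weights are of lattice type and $G$ is Lipschitz continuous, then the spectrum has bounded clusters.
\end{lemma}

\begin{proof}
Let $\vartheta=e^{-T}$ and write $\theta_i=\vartheta^{a_i}$ with positive integers $a_i$. For $l\geq0$ put
\[
c_l:=\sum_{i:\,a_i>l}\vartheta^{(a_i-l)d}.
\]
Then $c_l\geq0$, $c_0=1$, and only finitely many $c_l$ are nonzero. Summing a geometric progression for each $i$ gives
\[
(1-\vartheta^{-d}y)\sum_lc_ly^l=1-\sum_iy^{a_i}.
\]
So for any function $f$ on $(0,\infty)$, the function $\tilde f(k):=\sum_lc_lf(\vartheta^lk)$ satisfies
\[
\tilde f(k)-\vartheta^{-d}\tilde f(\vartheta k)=f(k)-\sum_if(\theta_ik).
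\]

Let $P(k)=k^dG(\log k)$ and $R=\Nn_D-W-P$. Since $P(k)=\sum_iP(\theta_ik)$, we get $\tilde R(k)-\vartheta^{-d}\tilde R(\vartheta k)=\xi_D(k)$, and thus
\[
\vartheta^{nd}\tilde R(\vartheta^{-n}k)=\tilde R(k)+\sum_{l=1}^n\vartheta^{ld}\,\xi_D(\vartheta^{-l}k).
\]
The left side tends to zero as $n\to\infty$ by \eqref{e-gen}. As $\xi_D$ is bounded, so is $\tilde R$.

Because $\Nn_D$ is non-decreasing, $c_l\geq0$ and $c_0=1$, the increments of $\Nn_D$ are at most those of $\tilde\Nn_D=\tilde W+\tilde P+\tilde R$. If $G$ is Lipschitz, the Lipschitz constant of $\tilde W+\tilde P$ on $[\kappa/2,3\kappa]$ is $O(\omega(\kappa))$. This gives \eqref{e-BC}.
\end{proof}

\subsection*{Lower bound}

We first estimate the effect of changing one linear constraint. Let $\V$ be the domain of a closed non-negative form $\eng$, compactly embedded in an $L^2$ space. Equip it with the inner product $\eng_\kappa:=\eng+\kappa^2(\cdot,\cdot)_{L^2}$, and let $\|\cdot\|_\kappa$ be the dual norm.

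\begin{lemma}\label{lem-trace}
Let $f,g$ be continuous linear functionals on $\V$ with $\|f\|_\kappa<\|g\|_\kappa$. Then
\[
\int_{\kappa/2}^{3\kappa}\big|\Nn(k;\ker g)-\Nn(k;\ker(g-f))\big|\,dk\leq34\,\kappa\,\frac{\|f\|_\kappa}{\|g\|_\kappa}.
\]
\end{lemma}

\begin{proof}
Let $\Pi_1,\Pi_2$ be the $\eng_\kappa$-orthogonal projections onto $\V_1=\ker g$ and $\V_2=\ker(g-f)$. Then $\Pi_1-\Pi_2$ is a difference of two projections of rank one. Its trace norm is twice the sine of the angle between $g$ and $g-f$. The distance from $g$ to the line $\R(g-f)$ is at most $\|f\|_\kappa$, so $\|\Pi_1-\Pi_2\|_1\leq2\|f\|_\kappa/\|g\|_\kappa$.

Define a compact operator $B$ on $\V$ by $\eng_\kappa(Bu,v)=\kappa^2(u,v)_{L^2}$, so that $0\leq B\leq1$. The operator $A_i:=B^{1/2}\Pi_iB^{1/2}$ has the same nonzero eigenvalues as $\Pi_iB\Pi_i$. These are the numbers $\kappa^2/(\lambda+\kappa^2)$, where $\lambda$ runs over the spectrum of $\eng$ on $\V_i$. List them in non-increasing order as $y_l(A_i)$. The Lidskii--Mirsky inequality for non-negative compact operators \cite[Chapter 1]{Sim} gives
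\[
\sum_l|y_l(A_1)-y_l(A_2)|\leq\|A_1-A_2\|_1\leq2\|f\|_\kappa/\|g\|_\kappa .
\]
The left side is the area between the graphs of the two functions $y\mapsto\#\{l:y_l(A_i)\geq y\}$. With $y=\kappa^2/(k^2+\kappa^2)$ it equals
\[
\int_0^\infty|\Nn(k;\V_1)-\Nn(k;\V_2)|\,\frac{2\kappa^2k}{(k^2+\kappa^2)^2}\,dk .
\]
The weight is at least $3/(50\kappa)$ on $[\kappa/2,3\kappa]$, and the lemma follows.
\end{proof}

Next we choose the pieces to be cut out. Fix $M\geq1$ and two letters $i\neq j$, and let
\begin{equation}\label{e-words}
\W:=\{\,i^a\,j\,i^{M-a}:0\leq a<M\,\}.
\end{equation}
These $M$ words have length $M+1$ and end in $i$. They all have the same $r_w$ and the same $s_w$. For $w\in\W$ define
\[
Y_w:=X_{wj}\cup\bigcup_{l\neq j}F_w(e_{lj})\subset X_w .
\]
The set $Y_w$ is attached to the rest of $X$ at the $q$ points $F_{wl}(p_j)$, $l\in\A$, which we call \emph{cut points}. For $l\neq j$, this point joins the edge $F_w(e_{lj})$ of $Y_w$ to the outside cell $X_{wl}$. For $l=j$, write $w=w'i$; then the point joins the cell $X_{wj}$ of $Y_w$ to the outside edge $F_{w'}(e_{ij})$. So \emph{every cut point joins an edge to a corner of the same type $j$}.

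\begin{lemma}\label{lem-cut}
Suppose that $r_j\neq s_j$. There are non-decreasing integer-valued functions $\Nn_Y$ and $\Nn_Z$, and constants $\gamma,c,C>0$ depending on $M$, such that for all large $\kappa$
\[
\Nn_Y(\kappa)\geq c\,\kappa\,\omega(\kappa)\qquad\text{and}\qquad\int_{\kappa/2}^{3\kappa}\big|\Nn_D-M\Nn_Y-\Nn_Z\big|\,dk\leq C\kappa^{1-\gamma}.
\]
\end{lemma}

\begin{proof}
All constants in this proof may depend on $M$ but not on $\kappa$. Split $X$ into the cells $X_v$ with $|v|=M+2$ and the edges $F_v(e)$ with $|v|\leq M+1$. Let $\widehat\F$ be the direct sum of the form domains of these pieces. By (E2), $\F_0$ is the subspace of $\widehat\F$ defined by the Dirichlet conditions on $V_0$ and by one continuity condition at each endpoint of these edges. At a cut point $y$ this condition reads $\delta_{\rm edge}(u)=\delta_{\rm cell}(u)$, where the two functionals evaluate $u$ at $y$ on the edge and on the cell.

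Let $\V\subset\widehat\F$ be any closed subspace defined by conditions on the values at corners and endpoints other than $y$. We claim that on $\V$
\begin{equation}\label{e-norms}
\|\delta_{\rm edge}\|_\kappa^2\asymp\kappa^{-1},\qquad\|\delta_{\rm cell}\|_\kappa^2\asymp\kappa^{-\eta_j},\qquad\text{where }\eta_j:=\frac{\log r_j}{\log\theta_j}.
\end{equation}

Parametrize the edge by $[0,1]$, with $y$ at $0$. The upper bound follows from the inequality $|u(0)|^2\leq2\kappa^{-1}\int_0^1|u'|^2+2\kappa\int_0^1u^2$ for $\kappa\geq1$. The lower bound follows from the test function $(1-\kappa t)_+$, extended by zero.

For the cell, let $y=F_{wl}(p_j)$. Choose $n$ with $\theta_j^{n+1}<\kappa^{-1}\leq\theta_j^n$, and put $v=wlj^n$. Then $y\in X_v$, $r_v\asymp\kappa^{-\eta_j}$ and $r_vs_v\kappa^2\asymp1$. By (E1) and (E2),
\[
|\delta_{\rm cell}(u)|^2\leq2C_0\,\eng(u\circ F_v)+2\int_X(u\circ F_v)^2d\mu\leq2C_0r_v\,\eng(u)+2s_v^{-1}\|u\|_{L^2}^2\leq Cr_v\,\eng_\kappa(u).
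\]
Conversely, fix $\psi\in\F$ with $\psi(p_j)=1$ and $\psi=0$ on the rest of $V_0$. Let $u=\psi\circ F_v^{-1}$ on $X_v$, and $u=0$ on the rest of $X_{wl}$ and on all other pieces. Then $u\in\V$, $\delta_{\rm cell}(u)=1$ and
\[
\eng_\kappa(u)=r_v^{-1}\eng(\psi)+\kappa^2s_v\|\psi\|_{L^2}^2\leq Cr_v^{-1}.
\]
This proves \eqref{e-norms}.

Since $r_j\neq s_j$, we have $\eta_j\neq1$. Put $\gamma:=|\eta_j-1|/2$. Let $(g,f)=(\delta_{\rm cell},\delta_{\rm edge})$ if $\eta_j<1$, and $(g,f)=(\delta_{\rm edge},\delta_{\rm cell})$ if $\eta_j>1$. In both cases $\|f\|_\kappa/\|g\|_\kappa\leq C\kappa^{-\gamma}$.

Now replace the continuity condition $g-f=0$ by the condition $g=0$ at the $qM$ cut points, one at a time. By Lemma~\ref{lem-trace}, each step changes the counting function by at most $C\kappa^{1-\gamma}$ in $L^1(\kappa/2,3\kappa)$. The final problem is the direct sum of $M$ problems on the sets $Y_w$ and one problem on the rest of $X$. Let $\Nn_Z$ be the counting function of the latter. The problems on the sets $Y_w$ are isomorphic, so they have a common counting function $\Nn_Y$. Their domains contain the Dirichlet domain of $X_{wj}$. Hence $\Nn_Y(\kappa)\geq\Nn_D(\theta_{wj}\kappa)\geq c\,\kappa\,\omega(\kappa)$ by Lemma~\ref{lem-renewal}.
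\end{proof}

The final step compares the counting function with a step function in an integral norm. A comparison of this kind is also used for strings in \cite{VS,Ras}.

\begin{proposition}\label{prop-clusters}
Under condition {\rm(a)} or {\rm(b)}, the spectrum does not have bounded clusters.
\end{proposition}

\begin{proof}
Suppose that \eqref{e-BC} holds with some $M$, and take $\W$ as in \eqref{e-words} for this $M$.

Under (b), Lemma~\ref{lem-loc} gives localized eigenfunctions $u$ with arbitrarily large eigenvalues. The $M$ functions $u_w$, $w\in\W$, have disjoint supports and a common eigenvalue. This contradicts \eqref{e-BC}.

Under (a), choose $j$ with $r_j\neq s_j$ and apply Lemma~\ref{lem-cut}. There are $c'>0$ and arbitrarily large $\kappa$ such that
\[
\Nn_Y(2\kappa)-\Nn_Y(\kappa)\geq c'\kappa\,\omega(\kappa).
\]
Indeed, otherwise summation over dyadic intervals would give $\Nn_Y(\kappa)=o(\kappa\,\omega(\kappa))$. For such a $\kappa$ let $h:=1/\omega(\kappa)\leq\kappa/2$, and put
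\[
I(k):=\Nn_Y(k+h)-\Nn_Y(k),\qquad\varepsilon:=\Nn_D-M\Nn_Y-\Nn_Z .
\]
Each unit jump of $\Nn_Y$ in $(\kappa,2\kappa]$ contributes $h$ to the integral of $I$ over $[\kappa/2,2\kappa]$. Hence
\[
\int_{\kappa/2}^{2\kappa}I(k)\,dk\geq c'\kappa .
\]
On the other hand, \eqref{e-BC} and the monotonicity of $\Nn_Z$ give
\[
M\,I(k)\leq M-1+|\varepsilon(k)|+|\varepsilon(k+h)|,\qquad k\in[\kappa/2,2\kappa].
\]
Since $I(k)$ is a non-negative integer, it follows that $I(k)\leq|\varepsilon(k)|+|\varepsilon(k+h)|$. Integrating, we obtain $c'\kappa\leq2C\kappa^{1-\gamma}$, which is false for large $\kappa$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-gen}}]
Formula \eqref{e-gen} is Lemma~\ref{lem-renewal}. In the lattice case, Lemma~\ref{lem-BC} and Proposition~\ref{prop-clusters} show that $G$ is not Lipschitz under (a) or (b). If (a) fails, then $\sum_i\theta_i=\sum_is_i<1$, and so $d<1$. Finally, for $d>1$ we have $W(k)=o(k^d)$. Thus $k^{-d}\Nn_*(k)$ converges exactly when $G$ is constant.
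\end{proof}

\begin{remark}\label{rem-open}
If $r_i=s_i$ for all $i$, then all exponents $\eta_i$ equal $1$, and \eqref{e-norms} gives no decoupling. We expect that $G$ is still non-constant in the lattice case, but we can prove this only under (b). A proof would have to use $q\geq3$. For $q=2$ these weights describe an interval with uniform mass, for which $G\equiv0$.
\end{remark}

\section{The Sierpi\'nski gasket}

For $q=3$ and $\alpha=0$ the edges disappear and $X$ is the Sierpi\'nski gasket, with $F_i(p_j)=F_j(p_i)$. Its standard energy satisfies (E1) and (E2) with $r_i=3/5$ and no edge terms \cite{Kig01}. A self-similar measure satisfies $\mu(F_w(A))=s_w\mu(A)$ with $\sum_is_i=1$. By \cite{KL},
\[
\Nn_*(k)=k^d\big(G(\log k)+o(1)\big),
\]
where $G$ is bounded above and away from zero. It is constant in the non-lattice case and $T$-periodic in the lattice case.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-SG}}]
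We must show that $G$ is not constant in the lattice case. For equal weights this is known \cite{FS,BK}. Otherwise one of the three weights, say $s_j$, differs from both of the others. The exponents $\eta_l=\log(3/5)/\log\theta_l$ then satisfy $\eta_l\neq\eta_j$ for $l\neq j$.

Put $L=0$, $W=0$ and $\omega(k)=k^{d-1}$, whatever the value of $d>0$. Then $\Nn_D(k)\asymp k\,\omega(k)$ and $1/\omega(\kappa)=o(\kappa)$. Imposing Dirichlet conditions at the three points of $V_1\setminus V_0$ shows that $0\leq\xi_D\leq3$. So the proof of Lemma~\ref{lem-BC} applies unchanged, and it suffices to rule out bounded clusters.

We first verify Lemma~\ref{lem-cut}. Fix $i\neq j$, take $\W$ as in \eqref{e-words}, and let $Y_w:=X_{wj}$ for $w=w'i\in\W$. This cell is attached to the rest of $X$ at the points
\[
F_{wj}(p_l)=F_{wl}(p_j)\quad(l\neq j)\qquad\text{and}\qquad F_{wj}(p_j)=F_{w'ji}(p_i).
\]
These $3M$ points are distinct, because $w'j\notin\W$. Each of them joins a corner of type $j$ to a corner of some type $l\neq j$.

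Let $\widehat\F$ be the direct sum of the form domains of the cells $X_v$ with $|v|=M+2$. The proof of the second estimate in \eqref{e-norms} applies to both corners at a cut point. It shows that the two evaluation functionals have squared norms of order $\kappa^{-\eta_j}$ and $\kappa^{-\eta_l}$. Let $g$ be the one with the smaller exponent and $f$ the other. This choice does not depend on $w$, so replacing the continuity conditions by $g=0$ again splits off $M$ isomorphic problems. Lemma~\ref{lem-trace} now gives the conclusion of Lemma~\ref{lem-cut}, with $\gamma=\frac12\min_{l\neq j}|\eta_l-\eta_j|$.

The argument for case (a) of Proposition~\ref{prop-clusters} uses only this conclusion. Hence the spectrum does not have bounded clusters, and $G$ is not Lipschitz continuous.
\end{proof}

\end{document}
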